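\documentclass{lmcs}

\keywords{Quantum Query Complexity, First-Order Logic, Monadic Dependence,
  Algorithmic Meta-Theorems, Graph Collision}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand*{\CC}{\mathcal{C}}
\newcommand*{\PP}{\mathcal{P}}
\newcommand*{\FF}{\mathcal{F}}
\newcommand*{\GG}{\mathbf{G}}
\newcommand*{\HH}{\mathbf{H}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\dist}{\operatorname{dist}}

\begin{document}

\title[A Quantum Query Dichotomy for First-Order Logic]
{A Quantum Query Dichotomy for First-Order Logic on Hereditary Graph Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Grover's algorithm evaluates one quantifier over $n$ unknown bits with
  $O(\sqrt n)$ queries. Aaronson, Grier and Schaeffer showed that nearly the
  same bound holds for every first-order property of words, and asked for
  extensions of their classification to other settings. We determine the
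  hereditary graph classes to which this speedup extends, when the graph is
  known and the colors of its vertices must be queried. If the class is
  monadically dependent, every first-order sentence can be decided with
  $O(n^{1/2+\eps})$ quantum queries, for every $\eps>0$. Otherwise, some
  sentence requires $\Omega(n/\log n)$ queries. Both statements are
  unconditional. The upper bound also covers trees, nested words, and all
  binary structures of bounded twin-width.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A quantum computer can decide whether one of $n$ items is marked with
$O(\sqrt n)$ queries~\cite{Grover96}, and no fewer are enough~\cite{BBBV97}.
In logical terms, this is the cost of the sentence $\exists x\,P(x)$. The
situation is much less clear when the items are related to each other and the
property involves several quantifiers. Nesting $q$ searches takes $O(n^{q/2})$
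queries, so already for $q=2$ it is no better than reading the whole input.

On words, nesting turns out to be almost free. Aaronson, Grier and
Schaeffer~\cite{AGS19} proved that every star-free language can be recognized
with $\tilde O(\sqrt n)$ queries. These are the languages definable in
First-Order Logic (FO) over a linear order. The result is the central case of
their trichotomy for regular languages, and they conclude by asking for
extensions to other languages and settings. Their argument rests on the
structure of aperiodic monoids, which is not available when the items are the
vertices of a graph.

Some restriction on the structure is necessary. With suitable built-in
relations, FO expresses the surjectivity of a function, and this takes
$\Omega(n/\log n)$ queries~\cite{BM12}. Even the sentence ``two adjacent
vertices are marked'' is a well-studied challenge, known as \emph{graph
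collision}~\cite{MSS07}. A line of work has identified graph families on which
this one sentence costs about $\sqrt n$ queries~\cite{GI12,ABIOS13}. This leaves
the general question:
\begin{quote}
  On which hereditary graph classes can \emph{every} first-order property of
  vertex colorings be decided with about $\sqrt n$ quantum queries?
\end{quote}
We phrase it in this way by analogy with the central question on classical FO
model checking, which asks for the hereditary classes on which that problem is
fixed-parameter tractable (see \cite{DMT24}).

In this paper we answer it completely. The dividing line is \emph{monadic
dependence}~\cite{BS85}, i.e., the impossibility of encoding all graphs into
colored members of the class by a fixed formula. On a monadically dependent
class, every FO sentence has quantum query complexity $O(n^{1/2+\eps})$ for
every $\eps>0$ (Theorem~\ref{thm:upper}). On every other hereditary class, some
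sentence has complexity $\Omega(n/\log n)$ (Theorem~\ref{thm:lower}). Thus the
worst exponent of an infinite hereditary class is either $1/2$ or $1$. The upper
bound is the main result. It applies to all nowhere dense classes, to dense
classes such as those of bounded twin-width, and to ordered structures such as
trees and nested words. It concerns queries only: we do not bound the
computation between them.

The algorithm splits the graph into polynomially many small clusters, and
searches for a cluster that contains a witness for the outermost quantifier. The
difficulty is that the inner quantifiers still range over the whole graph. We
show that the vertices far from a cluster can be replaced by a small set of
representatives. Moreover, each representative is found by deciding sentences of
\emph{smaller} quantifier rank. What is left is an instance of the same sentence
on a much smaller induced subgraph. This gives a double induction, on the rank
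and on the size, in which the exponent does not grow.

Section~\ref{sec:background} collects the results on monadic dependence that we
use. Section~\ref{sec:problem} defines the query problem, and discusses examples
and earlier work. Section~\ref{sec:decomposition} builds the clusters,
Section~\ref{sec:algorithm} gives the algorithm, and Section~\ref{sec:lower}
proves the lower bound and the dichotomy. Two routine proofs are deferred to
Appendix~\ref{sec:omitted}.

\section{Monadically Dependent Classes}
\label{sec:background}

We assume familiarity with Ehrenfeucht--Fra\"iss\'e games~\cite{Libkin04}. A
small example illustrating the notions below closes the section.

Graphs are finite, simple and undirected. We write $V$ for the vertex set of the
graph at hand, $[k]$ for $\{1,\dots,k\}$, and $\log$ for $\log_2$. A class is
\emph{hereditary} if it is closed under induced subgraphs. A \emph{colored
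graph} is a graph with finitely many unary predicates, called \emph{colors},
which may overlap. The \emph{rank} of a formula is its quantifier depth. We
write $(\GG,\bar u)\equiv_t(\GG,\bar u')$ if the tuples $\bar u$ and $\bar u'$
satisfy the same formulas of rank at most $t$ in the colored graph $\GG$. The
classes of $\equiv_t$ are the \emph{rank-$t$ types}. For a fixed set of colors
and a fixed tuple length there are finitely many of them, and each is defined by
a formula of rank $t$.

\begin{fact}[Gaifman locality \cite{Gaifman82}]
\label{fact:gaifman}
For every $r$ there is $r^*$ such that, for every finite set of colors, there is
$h$ with the following property. If $(\GG,u)\equiv_h(\GG,u')$, and both $u$ and
$u'$ are at distance greater than $r^*$ from $v$, then
$(\GG,u,v)\equiv_r(\GG,u',v)$.
\end{fact}

This follows from Gaifman's normal form with $r^*=2\cdot7^r+1$, because the
$7^r$-neighborhood of the pair $(u,v)$ is then the disjoint union of those of
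$u$ and $v$. It matters for us that $r^*$ does not depend on the number of
colors.

A \emph{transduction} is given by a formula $\alpha(x,y)$ over colored graphs.
It colors a graph arbitrarily, replaces its edges by those defined by $\alpha$,
and takes an induced subgraph.

\begin{defi}
A class is \emph{monadically dependent} if no transduction produces all graphs
from it.
\end{defi}

Since transductions compose, they preserve monadic dependence. In particular,
the hereditary closure of a monadically dependent class is monadically
dependent. In such a class every formula has bounded
VC-dimension~\cite{BS85}, so the Sauer--Shelah lemma gives the following.

\begin{fact}
\label{fact:nip}
Let $\CC$ be monadically dependent, and let $\beta(x;\bar z)$ be a formula over
graphs. There is $d$ such that, for all $G\in\CC$ and $A\subseteq V$, the sets
$\{\bar a\in A^{|\bar z|} \mid G\models\beta(v;\bar a)\}$, for $v\in V$, take at
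most $(|A|+2)^d$ distinct values.
\end{fact}

For the edge relation, a much sharper bound was proved by Dreier, M\"ahlmann,
McCarty, Pilipczuk and Toru\'nczyk.

\begin{fact}[Almost linear neighborhood complexity {\cite[Theorem~2]{DMMPT26}}]
\label{fact:linear}
Let $\CC$ be monadically dependent and $\eta>0$. There is $c$ such that, for all
$G\in\CC$ and nonempty $A\subseteq V$, we have
$|\{N_G(v)\cap A\mid v\in V\}|\le c|A|^{1+\eta}$.
\end{fact}

\begin{fact}[Welzl orders \cite{Welzl88,CW89}]
\label{fact:welzl}
Let $c,\eta>0$. Suppose the closed neighborhoods of an $n$-vertex graph have at
most $c|A|^{1+\eta}$ distinct intersections with each nonempty vertex set $A$.
Then the vertices can be ordered so that every closed neighborhood is a union of
$O(n^\eta)$ intervals, where the constant depends only on $c$ and $\eta$.
\end{fact}

Let $\PP$ be a partition of $V$. A \emph{$\PP$-flip} of $G$ is obtained by
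choosing some pairs of parts, possibly equal, and complementing the adjacency
between the two parts of each chosen pair. For $T\subseteq V$, the partition
$\PP_T$ puts each element of $T$ in a singleton part, and groups the other
vertices by their neighborhood in $T$. It has at most $|T|+2^{|T|}$ parts, and
it refines $\PP_{T'}$ whenever $T'\subseteq T$. The $\PP_T$-flips are called
\emph{$T$-definable}. Their edge relations, and the parts of $\PP_T$, are
defined in $G$ by quantifier-free formulas with parameters from $T$.

The next two facts are due to Bonnet et al.~\cite{Sep25}. The first is their
flip-separability theorem, for weights in $\{0,1\}$. The second is their metric
conversion theorem, which builds on~\cite{BDG22} and only needs bounded
VC-dimension.

\begin{fact}[Flip-separability]
\label{fact:separability}
Let $\CC$ be monadically dependent. For every $r$ there is $a$ such that, for
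all $G\in\CC$ and $B\subseteq V$ with $|B|\ge4$, there are a partition $\PP$
with at most $a$ parts and a $\PP$-flip of $G$ in which every ball of radius $r$
contains at most $|B|/4$ elements of $B$.
\end{fact}

\begin{fact}[Metric conversion]
\label{fact:conversion}
Let $\CC$ be monadically dependent. For every $a$ there is $b$ such that, for
every $G\in\CC$ and partition $\PP$ with at most $a$ parts, there are a set $T$
with $|T|\le b$ and a $T$-definable flip $H$ of $G$ satisfying
\[
  \dist_{H'}(u,v)\le 30\cdot\dist_H(u,v)
\]
for all $\PP$-flips $H'$ of $G$ and all $u,v\in V$.
\end{fact}

As an example, consider the \emph{half-graph} with vertices
$a_1,\dots,a_k,b_1,\dots,b_k$, in which $a_i$ is adjacent to $b_j$ iff $i\le j$.
It is the graph version of a linear order, and half-graphs form a monadically
dependent class. Its diameter is at most $3$, so locality says nothing about it.
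However, one flip between $\{a_i\mid i\le k/2\}$ and $\{b_j\mid j>k/2\}$ splits
it into two smaller half-graphs. In contrast, once-subdivided cliques are not
monadically dependent: coloring the subdivision vertices selects an arbitrary
edge set.

\section{First-Order Query Problems}
\label{sec:problem}

Let $\varphi$ be a sentence over graphs with colors $P_1,\dots,P_s$, and let $G$
be a graph with $n$ vertices. A coloring $\chi\colon V\to\{0,1\}^s$ consists of
$sn$ bits.

\begin{defi}
$Q(G,\varphi)$ is the least number of queries to the bits of $\chi$ with which a
quantum algorithm decides whether $(G,\chi)\models\varphi$, with error at most
$1/3$ on every $\chi$. The algorithm may depend arbitrarily on $G$ and
$\varphi$. For a class $\CC$, we let $Q_\CC(\varphi,n)$ be the maximum of
$Q(G,\varphi)$ over the graphs $G\in\CC$ with at most $n$ vertices.
\end{defi}

Fixing some input bits cannot increase the query complexity. Hence an upper
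bound for a sentence still applies when some of its colors are \emph{known},
i.e., set by the algorithm. Intermediate measurements are allowed, since they
can be deferred. The error can be reduced to $\gamma$ by $O(\log(1/\gamma))$
repetitions. Besides this, the only quantum tool in our algorithm is search with
bounded-error subroutines.

\begin{fact}[\cite{Grover96,HMW03}]
\label{fact:search}
If each of $p$ Boolean functions of the same input can be computed with bounded
error using $T$ queries, then their disjunction can be computed with bounded
error using $O(T\sqrt p)$ queries.
\end{fact}

\subsection{Motivating Examples}

Graph collision is the sentence
$\exists x\exists y\,(E(x,y)\land P(x)\land P(y))$. More generally, for any
fixed graph $F$, one can ask whether the marked vertices induce a copy of $F$.
With quantifier alternation, one can ask whether $k$ of the marked vertices
dominate all the others:
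\[
  \exists x_1\dots\exists x_k\Big(\bigwedge_i P(x_i)\land
  \forall y\,\big(P(y)\to\bigvee_i (y=x_i\lor E(y,x_i))\big)\Big).
\]
On a monadically dependent class, Theorem~\ref{thm:upper} decides all of these
with $O(n^{1/2+\eps})$ queries, however large $F$ and $k$ are.

Further examples come from ordered structures of known shape. In a tree with
unknown labels, one may ask whether every red node has a blue descendant that is
reached through green nodes only. In an execution trace whose calls and returns
are known, one may ask whether every call satisfying a precondition is matched
by a return satisfying a postcondition. Corollary~\ref{cor:structures} gives the
same bound for these.

\subsection{Comparison with the state of the art}

\subsubsection{Quantum query algorithms}
The closest result is the $\tilde O(\sqrt n)$ bound for FO on words
of~\cite{AGS19}. Its dependence on the underlying semigroup is studied
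in~\cite{LS26}, and related string problems are treated by divide and conquer
in~\cite{CKKSW22}. On words that bound is sharper than ours, which has $n^\eps$
in place of a polylogarithmic factor. Our contribution is to go from linear
orders to all monadically dependent classes, and to show that no other
hereditary class can be reached.

For graph collision, Magniez, Santha and Szegedy~\cite{MSS07} gave an
$O(n^{2/3})$ algorithm on arbitrary graphs; see~\cite{CGKLPZ26} for recent
progress on the general case. Gavinsky and Ito~\cite{GI12} obtained
$\tilde O(\sqrt n)$ queries on random graphs, and Ambainis et
al.~\cite{ABIOS13} obtained $O(\sqrt n\,t^{1/6})$ queries on graphs of treewidth
$t$. These algorithms handle one existential sentence. Childs and
Kothari~\cite{CK12} study sparse graphs in a different model, where the edges
are unknown.

General evaluation algorithms do not yield our bound. A Boolean formula of size
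$S$ can be evaluated with $O(\sqrt S)$ queries~\cite{Reichardt11}, but the
direct expansion of a sentence of rank $q$ has size $n^q$. For linear-size
circuits of depth $d$, the algorithm of~\cite{BKT19} uses
$\tilde O(n^{1-2^{-d}})$ queries, and this exponent tends to $1$.

\subsubsection{Classical model checking}
FO model checking is fixed-parameter tractable on nowhere dense
classes~\cite{GKS17}, on classes of bounded twin-width when a decomposition is
given~\cite{TWW1}, and on monadically stable classes~\cite{DEMMPT24}. Very
recently, Dreier, M\"ahlmann and Toru\'nczyk addressed all monadically dependent
classes~\cite{DMT26}, and Dreier, M\"ahlmann, Pilipczuk and Toru\'nczyk proved
that these classes have almost bounded merge-width~\cite{DMPT26}. Classical
algorithms must read a linear part of the input, so their running times say
nothing about sublinear query bounds. We do not use the last two papers. Some of
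the structural statements of Section~\ref{sec:decomposition} may well follow
from them, and we claim no priority for those statements.

Several of our ingredients have earlier sources. Flip metrics were introduced
in~\cite{Flipper23}, and the variant over many small parameter sets appears in
the proof of flip-separability~\cite{Sep25}. The construction of covers from
Welzl orders is from~\cite{DEMMPT24}. Restricting quantifiers to representatives
is a standard technique in model checking (e.g., \cite{GGK22}). Quantum search
over small overlapping pieces of a graph is used in~\cite{ABIOS13}, and
recursive search with polynomial branching in~\cite{AA05}.

\section{Decomposition into Clusters}
\label{sec:decomposition}

In this section and the next, $\CC$ is a fixed monadically dependent class,
which we may take to be hereditary. All constants may depend on $\CC$. The
objects built here depend on the graph only, so they cost no queries.

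\subsection{Flip Metrics}

For $G\in\CC$, $S\subseteq V$ and $k\in\mathbb N$, let
\[
  \rho_S(u,v):=\max\{\dist_H(u,v)\mid
  T\subseteq S,\ |T|\le k,\ H\text{ is a $T$-definable flip of }G\}.
\]
The value of $k$ will be clear from the context. As a maximum of metrics,
$\rho_S$ is a metric, with $\infty$ allowed as a value. It can only increase
when $S$ grows. We write $B_S^L(v)$ for its ball of radius $L$ around $v$, and
$B_S^L(X):=\bigcup_{v\in X}B_S^L(v)$.

The set $S$ will be large. Still, the balls are definable by one formula that
uses $S$ as a color, so the constant in the next lemma does not depend on $S$.
The proof is in Appendix~\ref{sec:omitted}.

\begin{lem}
\label{lem:traces}
For all $k$, $L$ and $\eta>0$ there is $c$ such that, for all $G\in\CC$,
$S\subseteq V$ and nonempty $A\subseteq V$,
\[
  |\{B_S^L(v)\cap A\mid v\in V\}|\le c|A|^{1+\eta}.
\]
\end{lem}

\subsection{Small Balls and Clusters}

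Fact~\ref{fact:separability} shrinks balls by a constant factor. We need to
shrink them by a factor $m$ that grows with $n$, using polynomially many
parameters.

\begin{lem}
\label{lem:small}
For every $L$ there are $k$ and $c$ such that, for every $n$-vertex $G\in\CC$
and every real $m$ with $2\le m\le n/4$, there is $S\subseteq V$ with
$|S|\le cm^4$ and $|B_S^L(v)|\le n/m$ for all $v\in V$.
\end{lem}
\begin{proof}
Apply Fact~\ref{fact:separability} with radius $30L$, and then
Fact~\ref{fact:conversion}. This gives a constant $k$ with the following
property. For every $B\subseteq V$ with $|B|\ge4$ there is a set $T_B$ with
$|T_B|\le k$ such that
\begin{equation}
\label{eq:quarter}
  |B_S^L(v)\cap B|\le|B|/4
  \qquad\text{for all $S\supseteq T_B$ and $v\in V$.}
\end{equation}

Suppose that all balls $B_S^L(v)$ have size at most $b$, where $n/m\le b\le n$.
We show how to halve this bound by adding $O(m^3)$ vertices to $S$. Choose a
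maximal family $\mathcal B$ of these balls whose pairwise symmetric differences
have size greater than $b/4$, and let $M=|\mathcal B|$.

We claim that $M=O(m^3)$. Assume $M\ge2$, and draw $z=\lceil8m\ln M\rceil$
vertices uniformly and independently. Two fixed members of $\mathcal B$ agree on
the sample with probability at most $(1-1/(4m))^z\le M^{-2}$. Hence some set of
at most $z$ vertices distinguishes all members. Lemma~\ref{lem:traces} with
$\eta=1$ gives $M=O(z^2)$, so $\sqrt M=O(m\ln M)$. Since $\ln M=O(M^{1/6})$, the
claim follows.

For each $B\in\mathcal B$, choose $B^+\supseteq B$ of size
$\lfloor b\rfloor\ge4$. Let $S'$ be the union of $S$ and all sets $T_{B^+}$. For
$v\in V$, maximality gives $B\in\mathcal B$ with $|B_S^L(v)\setminus B|\le b/4$.
As $B_{S'}^L(v)\subseteq B_S^L(v)$, by \eqref{eq:quarter} we get
\[
  |B_{S'}^L(v)|\le|B_S^L(v)\setminus B|+|B_{S'}^L(v)\cap B^+|\le b/2 .
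\]
Start with $S=\emptyset$ and $b=n$, and repeat this step $\lceil\log m\rceil$
times. The final set has size $O(m^3\log m)$.
\end{proof}

\begin{lem}
\label{lem:clusters}
For every $L$ there are $k$ and $c$ such that, for every $\eta>0$, there is
$c_\eta$ with the following property. For every $n$-vertex $G\in\CC$ and
$2\le m\le n/4$, there are a set $S$ with $|S|\le cm^4$ and a partition of $V$
into at most $c_\eta mn^\eta$ sets $X$, each satisfying $|B_S^L(X)|\le2n/m$.
\end{lem}
\begin{proof}
Take $k$, $c$ and $S$ from Lemma~\ref{lem:small} for radius $2L$. The balls
$B_S^L(v)$ are the closed neighborhoods of a graph on $V$. By
Lemma~\ref{lem:traces} and Fact~\ref{fact:welzl}, we can order $V$ so that each
of them is a union of at most $\sigma=O(n^\eta)$ intervals.

Cut this order greedily, from left to right, into intervals $I_1,I_2,\dots$,
each as long as possible subject to being contained in a ball of radius $L$.
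Then $B_S^L(I_j)$ is contained in a ball of radius $2L$, so it has size at most
$n/m$.

An interval contained in a ball of radius $L$ meets at most two of the $I_j$.
Indeed, if it met $I_{j-1}$, $I_j$ and $I_{j+1}$, it would contain $I_j$
together with the next vertex, against the greedy choice. Now $v\in B_S^L(I_j)$
iff $B_S^L(v)$ meets $I_j$. Therefore $\sum_j|B_S^L(I_j)|\le2\sigma n$.

Finally, merge consecutive intervals into groups, closing a group as soon as its
values $|B_S^L(I_j)|$ add up to at least $n/m$. The sum in each group is at most
$2n/m$, and there are at most $2\sigma m+1$ groups.
\end{proof}

\subsection{Shields}

Two vertices that are far in $\rho_S$ are far in some flip, but the flip depends
on the pair. We now cover all far pairs by few sets, each served by a single
flip. Fix $q\ge2$, which will be the rank of the sentence.

\begin{defi}
An \emph{$a$-shield} in $G$ is a triple $(\PP,H,Y)$, where $\PP$ is a partition
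of $V$ with at most $a$ parts, $H$ is a $\PP$-flip of $G$, and $Y\subseteq V$.
It \emph{separates} a tuple $\bar x$ from a vertex $y$ if $y\in Y$ and
$\dist_H(x,Y)>2^q$ for every entry $x$ of $\bar x$.
\end{defi}

\begin{lem}
\label{lem:shields}
There is $R\ge1$, depending only on $q$, such that for every $k$ there are $a$
and $c$ with the following property. Let $G\in\CC$ and $S,A,B\subseteq V$, with
$\rho_S(u,v)>R$ for all $u\in A$ and $v\in B$. Then there is a family of at most
$(|S|+2)^c$ $a$-shields such that every tuple of at most $q$ elements of $A$ is
separated from every $y\in B$ by some member of the family.
\end{lem}
\begin{proof}
Let $r=2^q$, take $r^*$ from Fact~\ref{fact:gaifman}, and set
$R=30\max(r,r^*)$. Let $k$ be given. For each $T\subseteq S$ with $|T|\le qk$,
apply Fact~\ref{fact:conversion} to $\PP_T$. We obtain a set $T^*$, of size at
most a constant $b$, and a $T^*$-definable flip $H_T$. Put $a=b+2^b$.

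For $u\in A$ and $v\in B$, choose $T(u,v)\subseteq S$ of size at most $k$ such
that $u$ and $v$ are at distance greater than $R$ in some $T(u,v)$-definable
flip. If $T\supseteq T(u,v)$, that flip is also a $\PP_T$-flip. Hence
\begin{equation}
\label{eq:far}
  \dist_{H_T}(u,v)>\max(r,r^*)
  \qquad\text{whenever $T(u,v)\subseteq T\subseteq S$ and $|T|\le qk$.}
\end{equation}

Let $S^*$ be the union of all sets $T^*$, so $|S^*|\le b(|S|+1)^{qk}$. Take $h$
from Fact~\ref{fact:gaifman} for $2a$ colors. Write $u\sim u'$ if
$(G,\bar z,u)\equiv_h(G,\bar z,u')$ for all tuples $\bar z$ of at most $2b$
elements of $S^*$. This involves a bounded number of formulas. So, by
Fact~\ref{fact:nip}, the number of classes of $\sim$ is bounded by a fixed power
of $|S|+2$.

For $T$ as above and $u\in A$, define
\[
  Y_T(u):=\{v\in B\mid\dist_{H_T}(u,v)>r\}.
\]
We claim that $Y_T(u)=Y_T(u')$ for all $u,u'\in A$ with $u\sim u'$. Fix
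$v\in B$, and let $U=T(u,v)\cup T(u',v)$, which has size at most $2k\le qk$. Let
$\HH$ be the graph $H_U$, colored with the parts of $\PP_{U^*}$ and of
$\PP_{T^*}$. Its edges and colors are quantifier-free definable in $G$ with
parameters from $U^*\cup T^*$, so $(\HH,u)\equiv_h(\HH,u')$. By \eqref{eq:far},
both $u$ and $u'$ are at distance greater than $r^*$ from $v$ in $\HH$. Thus
$(\HH,u,v)\equiv_r(\HH,u',v)$ by Fact~\ref{fact:gaifman}. The edges of $H_T$ are
quantifier-free definable in $\HH$: undo one flip and apply the other. Hence
$\dist_{H_T}(x,y)\le r$ is expressed in $\HH$ by a formula of rank at most $r$.
So $v\in Y_T(u)$ iff $v\in Y_T(u')$, which proves the claim.

Take all shields of the form
\[
  \big(\PP_{T^*},\ H_T,\ B\cap Y_T(u_1)\cap\dots\cap Y_T(u_j)\big),
\]
with $T\subseteq S$, $|T|\le qk$, $j\le q$ and $u_1,\dots,u_j\in A$. By the
claim, their number is bounded by a fixed power of $|S|+2$. Given
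$u_1,\dots,u_j\in A$ and $y\in B$, let $T=\bigcup_iT(u_i,y)$. By \eqref{eq:far},
$y$ belongs to every $Y_T(u_i)$. So the corresponding shield separates
$(u_1,\dots,u_j)$ from $y$.
\end{proof}

Combining the last two lemmas, we obtain the decomposition used by the
algorithm.

\begin{thm}
\label{thm:decomposition}
For every $q\ge2$ there are $a$ and $c$ such that, for every $\eta>0$, there is
$c_\eta$ with the following property. For every $n$-vertex $G\in\CC$ and
$2\le m\le n/4$, the set $V$ has a partition into at most $c_\eta mn^\eta$
\emph{clusters}. For each cluster $X$ there are
\begin{enumerate}
\item sets $X=Z_1\subseteq Z_2\subseteq\dots\subseteq Z_q$ with
  $|Z_q|\le2n/m$, and
\item families $\FF_1,\dots,\FF_{q-1}$, each of at most $m^c$ $a$-shields,
\end{enumerate}
such that, for $1\le j<q$, every tuple of at most $q$ elements of $Z_j$ is
separated from every $y\notin Z_{j+1}$ by some shield in $\FF_j$.
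\end{thm}
\begin{proof}
Take $R$ from Lemma~\ref{lem:shields}. Apply Lemma~\ref{lem:clusters} with
$L=qR$ to obtain $k$, $S$ and the partition. For a cluster $X$, let
$Z_j=B_S^{(j-1)R}(X)$. By the triangle inequality, $\rho_S(u,v)>R$ for
$u\in Z_j$ and $v\notin Z_{j+1}$. So Lemma~\ref{lem:shields} applies to $A=Z_j$
and $B=V\setminus Z_{j+1}$, and yields $\FF_j$. Since $|S|=O(m^4)$ and $m\ge2$,
the size of $\FF_j$ is at most a fixed power of $m$, which does not depend on
$\eta$.
\end{proof}

\section{The Quantum Algorithm}
\label{sec:algorithm}

Let $\varphi=\exists x_1\,\psi$ be a sentence of rank at most $q$, with $q\ge2$.
We assume that it uses only $\exists$ and Boolean connectives, and that each
quantifier at nesting depth $j$ binds the variable $x_j$.

We solve a slightly more general problem. Given known sets
$\bar D=(D_1,\dots,D_q)$ of vertices, called \emph{domains}, let
$\varphi^{\bar D}$ be obtained by replacing each $\exists x_j$ with
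$\exists x_j\in D_j$. We use the same notation for subformulas. Regarding the
domains as colors, this does not change the rank. Recursive calls will change
the graph and the domains, but never the sentence.

\subsection{Exchanging Far Vertices}

In general, two vertices of the same rank-$t$ type need not be interchangeable
next to a distant tuple, unless one allows a loss in the rank. The next lemma
avoids this loss by adding the distance from a set containing both vertices as
colors. Its proof, a short game argument, is in Appendix~\ref{sec:omitted}.

\begin{lem}
\label{lem:swap}
Let $\GG$ be a coloring of $G$, let $\PP$ be a partition whose parts are among
the colors of $\GG$, and let $H$ be a $\PP$-flip of $G$. Given $Y\subseteq V$
and $t\ge0$, let $\GG^+$ be $\GG$ with the additional colors
\[
  \Lambda_i=\{v\mid\dist_H(v,Y)=i\},\qquad 0\le i\le2^t .
\]
If $y,y'\in Y$ satisfy $(\GG^+,y)\equiv_t(\GG^+,y')$, and $\dist_H(x,Y)>2^t$ for
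every entry $x$ of $\bar x$, then $(\GG,\bar x,y)\equiv_t(\GG,\bar x,y')$.
\end{lem}

\subsection{Witness Systems}

Fix $G\in\CC$, domains $\bar D$, an input coloring $\chi$, and a cluster $X$
with the sets $Z_j$ and families $\FF_j$ of Theorem~\ref{thm:decomposition}. Let
$\GG$ be $G$ colored with $\chi$ and $\bar D$. For $1\le j<q$, put $t_j=q-j-1$.
This bounds the rank of the formula following a quantifier $\exists x_{j+1}$.

For a shield $F=(\PP,H,Y)\in\FF_j$ and a tuple $\bar w$ of at most $j$ vertices,
let $\GG[j,F,\bar w]$ be $\GG$ with the following additional colors:
\begin{itemize}
\item the parts of $\PP$;
\item the sets $\{w\}$ and $N_G(w)$, for each entry $w$ of $\bar w$;
\item the sets $\Lambda_i$ of Lemma~\ref{lem:swap}, for $H$, $Y$ and $t=t_j$.
\end{itemize}
Their number is bounded in terms of $q$ and $a$. After padding with empty
colors, all these structures have the same signature.

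\begin{defi}
A \emph{witness system} for $X$ is a sequence
$\emptyset=W_1\subseteq W_2\subseteq\dots\subseteq W_q\subseteq V$ with the
following property. For all $1\le j<q$, all $F=(\PP,H,Y)\in\FF_j$, all tuples
$\bar w$ of at most $j$ elements of $W_j$, and all $y\in Y$, some
$y'\in Y\cap W_{j+1}$ has the same rank-$t_j$ type as $y$ in $\GG[j,F,\bar w]$.
\end{defi}

\begin{lem}
\label{lem:reduction}
Let $W_1,\dots,W_q$ be a witness system for $X$, and let
$D'_j=D_j\cap(Z_j\cup W_j)$. The following are equivalent:
\begin{enumerate}
\item $\GG\models\psi^{\bar D}(v)$ for some $v\in D_1\cap X$;
\item $\varphi^{\bar D'}$ holds in $G[Z_q\cup W_q]$, colored by the restriction
  of $\chi$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\theta$ be a subformula of $\varphi$ in the scope of exactly $j\ge1$
quantifiers. We show by structural induction that, for all
$\bar u\in D'_1\times\dots\times D'_j$,
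\begin{equation}
\label{eq:relativize}
  \theta^{\bar D}(\bar u)\text{ holds in }(G,\chi)
  \quad\iff\quad
  \theta^{\bar D'}(\bar u)\text{ holds in }(G,\chi).
\end{equation}
Atoms and Boolean connectives are immediate. Let $\theta=\exists x_{j+1}\,\xi$.
Then $j<q$, and $\xi$ has rank at most $t_j$.

$[\Leftarrow]$ A witness in $D'_{j+1}$ belongs to $D_{j+1}$, and the induction
hypothesis applies to it.

$[\Rightarrow]$ Let $y\in D_{j+1}$ satisfy $\xi^{\bar D}(\bar u,y)$. By the
induction hypothesis, it suffices to find such a vertex in $D'_{j+1}$. If
$y\in Z_{j+1}$, then $y$ itself will do, so assume $y\notin Z_{j+1}$.

Every entry of $\bar u$ is in $Z_j\cup W_j$. Let $\bar x$ list the entries that
are in $Z_j$, and let $\bar w$ list the others. Choose a shield
$F=(\PP,H,Y)\in\FF_j$ separating $\bar x$ from $y$. Then choose
$y'\in Y\cap W_{j+1}$ with the same rank-$t_j$ type as $y$ in
$\GG[j,F,\bar w]$. Let $\GG'$ be this structure without the colors $\Lambda_i$.
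Since $2^q\ge2^{t_j}$, Lemma~\ref{lem:swap} gives
$(\GG',\bar x,y)\equiv_{t_j}(\GG',\bar x,y')$.

Parameters from $\bar w$ can be removed from a formula without changing its
rank. An atom $z=w$ or $E(z,w)$ becomes a color of $\GG'$, and an atom involving
only entries of $\bar w$ becomes its truth value. Hence
$(\GG,\bar u,y)\equiv_{t_j}(\GG,\bar u,y')$. It follows that $y'\in D_{j+1}$ and
that $\xi^{\bar D}(\bar u,y')$ holds. As $y'\in W_{j+1}$, we have
$y'\in D'_{j+1}$. This proves \eqref{eq:relativize}.

Now apply \eqref{eq:relativize} to $\psi$, noting that $D'_1=D_1\cap X$. Since
all sets $D'_j$ are contained in $Z_q\cup W_q$, the sentence
$\varphi^{\bar D'}$ has the same value in $G$ and in $G[Z_q\cup W_q]$.
\end{proof}

A witness system depends on the unknown coloring. It can, however, be found with
sentences of smaller rank.

\begin{lem}
\label{lem:witnesses}
There is $d\ge1$, depending only on $\CC$ and $\varphi$, with the following
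property. Let $\gamma>0$, and suppose that $Q_\CC(\zeta,n)=O(n^\gamma)$ for
every sentence $\zeta$ of rank at most $q-1$, with any number of colors. Then,
for each cluster $X$, there is a quantum algorithm that makes
$O(m^dn^\gamma\log^2n)$ queries and outputs sets
$W_1\subseteq\dots\subseteq W_q$ with $|W_q|\le m^d$. With probability at least
$9/10$, they form a witness system for $X$.
\end{lem}
\begin{proof}
Let $W_1=\emptyset$. Given $W_j$, consider all shields
$F=(\PP,H,Y)\in\FF_j$, all tuples $\bar w$ of at most $j$ elements of $W_j$, and
all rank-$t_j$ types $\tau$ of one vertex. For each choice, search for one
vertex of $Y$ that has type $\tau$ in $\GG[j,F,\bar w]$. Let $W_{j+1}$ consist
of $W_j$ and the vertices found. If all searches are correct, the result is a
witness system.

Let $\kappa$ bound the number of types, and let $c$ be as in
Theorem~\ref{thm:decomposition}. Stage $j$ makes at most
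$\kappa m^c(|W_j|+1)^j$ searches, each adding at most one vertex. There are
$q-1$ stages and $m\ge2$. So, for a suitable constant $d$, both the total number
of searches and $|W_q|$ are at most $m^d$. This holds even if some searches err.

At stage $j$, the tuple $\bar w$ has already been measured. Thus all colors of
$\GG[j,F,\bar w]$ other than $\chi$ are known. For a known set $K\subseteq Y$,
the existence of a vertex of type $\tau$ in $K$ is expressed by the sentence
\[
  \exists y\,\big(K(y)\land\tau(y)\big),
\]
whose rank is $t_j+1=q-j\le q-1$. These sentences range over a finite set that
does not depend on $G$ or $m$, so each can be decided with $O(n^\gamma)$
queries. Binary search on $K$ finds a vertex, or reports that there is none,
with $O(\log n)$ decisions. Since $m\le n$, the total number of decisions is
polynomial in $n$. Repeating each of them $O(\log n)$ times brings the total
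error below $1/10$.
\end{proof}

\subsection{Concluding Proof}

\begin{thm}
\label{thm:upper}
Let $\CC$ be a monadically dependent graph class. For every FO sentence
$\varphi$ over colored graphs and every $\eps>0$,
\[
  Q_\CC(\varphi,n)=O(n^{1/2+\eps}).
\]
\end{thm}
\begin{proof}
We use induction on the rank $q$, for all $\eps$ and all numbers of colors at
once. A sentence is a fixed Boolean combination of sentences
$\exists x_1\,\psi$, so it suffices to consider these. If $q=1$, then $\psi$ is
quantifier-free and Fact~\ref{fact:search} gives $O(\sqrt n)$ queries.

Let $q\ge2$ and, without loss of generality, $\eps<1/2$. For real $x$, let
$T(x)$ be the maximum query complexity of $\varphi^{\bar D}$ over all graphs in
$\CC$ with at most $x$ vertices and all known domains $\bar D$. We prove that
$T(n)=O(n^{1/2+\eps})$. The theorem follows by taking all domains equal to $V$.

Take $d$ from Lemma~\ref{lem:witnesses}, and set
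\[
  \gamma=\frac12+\frac\eps2,\qquad
  \delta=\frac{\eps}{4(d+1)},\qquad
  \eta=\delta\eps .
\]
The induction hypothesis provides the assumption of Lemma~\ref{lem:witnesses}
for this $\gamma$. Let $G\in\CC$ have $n$ vertices, and put $m=n^\delta$. For
large $n$ we have $2\le m\le n/4$, so Theorem~\ref{thm:decomposition} partitions
$V$ into $O(n^{\delta+\eta})$ clusters.

For a cluster $X$, we decide whether some $v\in D_1\cap X$ satisfies
$\psi^{\bar D}$ in two steps.
\begin{enumerate}
\item Compute $W_1,\dots,W_q$ by Lemma~\ref{lem:witnesses}.
\item Decide $\varphi^{\bar D'}$ on $G[Z_q\cup W_q]$, with $\bar D'$ as in
  Lemma~\ref{lem:reduction} and with error at most $1/10$.
\end{enumerate}
By Lemma~\ref{lem:reduction}, the answer is correct with probability at least
$4/5$. The graph in the second step belongs to $\CC$, which is hereditary. Its
number of vertices is at most $2n^{1-\delta}+n^{d\delta}\le3n^{1-\delta}$, so
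the second step takes $O(T(3n^{1-\delta}))$ queries.

The sentence $\varphi^{\bar D}$ holds iff the answer is positive for some
cluster. By Fact~\ref{fact:search}, there is a constant $C$ such that, for large
$n$, it can be decided on $G$ with at most
\begin{equation}
\label{eq:recurrence}
  C\,n^{(\delta+\eta)/2}
  \Big(n^{d\delta+\gamma}\log^2n+T(3n^{1-\delta})\Big)
\end{equation}
queries.

We now prove $T(n)\le An^{1/2+\eps}$, for a constant $A\ge1$, by strong
induction on $n$. As $(\delta+\eta)/2\le\delta$ and $(d+1)\delta=\eps/4$, the
first term of \eqref{eq:recurrence} is at most $Cn^{1/2+3\eps/4}\log^2n$. When
$3n^{1-\delta}<n$, the second term is at most
\[
  3CA\,n^{\delta/2+\delta\eps/2+(1-\delta)(1/2+\eps)}
  =3CA\,n^{1/2+\eps-\delta\eps/2}.
\]
So there is $n_0$, independent of $A$, such that for $n\ge n_0$ each of the two
terms is at most $\frac A2n^{1/2+\eps}$. Choose $A$ large enough that reading
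the whole input meets the bound for $n<n_0$. This completes both inductions.
\end{proof}

The exponent $1/2$ cannot be lowered on any class with arbitrarily large graphs,
because of the sentence $\exists x\,P(x)$~\cite{BBBV97}.

The definitions of monadic dependence and of $Q$ extend verbatim to \emph{binary
structures}, i.e., structures with finitely many relations of arity at most two.
These relations are known, and additional colors are queried.

\begin{cor}
\label{cor:structures}
The bound of Theorem~\ref{thm:upper} holds on every monadically dependent class
of binary structures. In particular, it holds on
\begin{enumerate}
\item nowhere dense graph classes;
\item classes of binary structures of bounded twin-width;
\item linear orders with a bounded number of non-crossing edge relations;
\item trees with the descendant relation and the sibling order.
\end{enumerate}
\end{cor}
\begin{proof}
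Encode a structure with universe $U$ and binary relations $R_1,\dots,R_\ell$ as
a graph on $U\times\{0,\dots,2\ell\}$. Join $(u,0)$ to $(u,i)$ for all $i\ge1$,
and join $(u,2i-1)$ to $(v,2i)$ iff $R_i(u,v)$. The second coordinate and the
unary relations become known colors, and the unknown colors of $u$ are placed on
$(u,0)$. Every sentence translates into a sentence about this graph, whose size
is linear in $|U|$. The encoding is a transduction with a bounded number of
copies, and these also preserve monadic dependence. So Theorem~\ref{thm:upper}
applies.

The classes in (1) and (2) are monadically dependent by~\cite{AA14}
and~\cite{TWW1}. In (3), a large grid minor in the adjacency matrix would give
many pairwise crossing edges, so the twin-width is bounded~\cite{TWW1,TWW4}. The
trees in (4) are transductions of linear orders with one non-crossing matching,
via their bracket encoding.
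\end{proof}

Item (3) includes nested words and operator precedence words. The temporal
logics NWTL~\cite{AABEIL08} and POTL~\cite{CMP19} on these structures translate
into FO. Hence each of their formulas can be checked with $O(n^{1/2+\eps})$
queries on a word whose nesting structure is known. Also, by the polynomial
method~\cite{BBCMW01}, all the Boolean functions above have approximate degree
$O(n^{1/2+\eps})$.

\section{The Lower Bound}
\label{sec:lower}

We show that every other hereditary class contains graphs that represent a
$k\times k$ matrix with $O(k^2)$ vertices. We then encode the surjectivity
problem into this matrix.

We first recall the patterns of~\cite{DMT24}. For $r\ge1$, the \emph{star
$r$-crossing} of order $k$ consists of roots $a_1,\dots,a_k,b_1,\dots,b_k$ and
disjoint paths $\pi_{i,j}$ with $r$ vertices each, for $i,j\in[k]$. The first
vertex of $\pi_{i,j}$ is adjacent to $a_i$, and its last vertex to $b_j$. The
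\emph{clique $r$-crossing} additionally turns the neighborhood of each root into
a clique. In the \emph{half-graph $r$-crossing}, the first vertex of $\pi_{i,j}$
is instead adjacent to $a_1,\dots,a_i$, and its last vertex to $b_1,\dots,b_j$.

Each crossing has $r+2$ \emph{layers}. Layer $0$ consists of the $a_i$, layer
$l\in[r]$ of the $l$-th vertices of the paths, and layer $r+1$ of the $b_j$. A
\emph{flipped} crossing is a flip of a crossing with respect to the partition
into layers. Finally, the \emph{comparability grid} of order $k$ has vertex set
$[k]^2$, and two distinct vertices are adjacent iff they are comparable in the
product order.

\begin{fact}[\cite{DMT24}]
\label{fact:patterns}
If $\CC$ is not monadically dependent, there is $r\ge1$ such that, for every
$k$, some graph in $\CC$ contains as an induced subgraph a flipped star, clique
or half-graph $r$-crossing of order $k$, or the comparability grid of order $k$.
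\end{fact}

\begin{fact}[\cite{BM12}]
\label{fact:onto}
Deciding whether a function $f\colon[2N-2]\to[N]$ is surjective requires
$\Omega(N)$ quantum queries to $f$.
\end{fact}

\begin{lem}
\label{lem:matrix}
Let $\CC$ be hereditary and not monadically dependent. There are formulas
$\mathrm{cell}(x)$, $\mathrm{row}(x,y)$ and $\mathrm{col}(x,y)$ such that, for
every $k$, some $G_k\in\CC$ with $O(k^2)$ vertices has a coloring with the
following properties. The vertices satisfying $\mathrm{cell}$ can be named
$c_{i,j}$, for $i,j\in[k]$, so that $\mathrm{row}(c_{i,j},c_{i',j'})$ holds iff
$i=i'$, and $\mathrm{col}(c_{i,j},c_{i',j'})$ holds iff $j=j'$.
\end{lem}
\begin{proof}
Take $r$ from Fact~\ref{fact:patterns}. There are finitely many shapes of
pattern, where a shape specifies the family and the pairs of layers that are
flipped. One shape occurs for infinitely many orders. A pattern contains all
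smaller patterns of the same shape as induced subgraphs. So $\CC$ contains this
shape in every order.

Suppose it is a flipped crossing. Take order $k$, and color the layers. A
quantifier-free formula undoes the flip, so we may work in the crossing itself.
Let $c_{i,j}$ be the first vertex of $\pi_{i,j}$. Two cells have the same index
$i$ iff they have the same neighbors in layer $0$. Between layers $l$ and $l+1$,
for $1\le l<r$, the only edges are those of the paths. So the last vertex of
$\pi_{i,j}$ is definable from $c_{i,j}$. Two cells have the same index $j$ iff
the last vertices of their paths have the same neighbors in layer $r+1$.

Suppose instead that it is the comparability grid. Take order $k+1$, with
coordinates in $\{0,\dots,k\}$, and let $c_{i,j}=(i,j)$ for $i,j\in[k]$. Use one
color for the cells, one for the vertices $(i,0)$ with $i\ge1$, and one for the
vertices $(0,j)$ with $j\ge1$. The neighbors of $c_{i,j}$ of the second color
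are $(1,0),\dots,(i,0)$, and those of the third are $(0,1),\dots,(0,j)$.
Comparing these neighborhoods defines $\mathrm{row}$ and $\mathrm{col}$.
\end{proof}

\begin{thm}
\label{thm:lower}
Let $\CC$ be a hereditary graph class that is not monadically dependent. There
is an FO sentence $\varphi$ over colored graphs such that
\[
  Q_\CC(\varphi,n)=\Omega(n/\log n).
\]
\end{thm}
\begin{proof}
In the graphs $G_k$ of Lemma~\ref{lem:matrix} we can simulate any sentence about
binary relations on $[k]$. An element $i$ is represented by the cell $c_{i,i}$,
and these cells get a known color. A relation $M$ is represented by the color
$\{c_{i,j}\mid M(i,j)\}$. An atom $M(x,y)$ then says that some cell of this
color lies in the row of $x$ and the column of $y$.

Let $k$ be large, and put $\ell=\lceil\log k\rceil$,
$p=\lfloor k/(2\ell)\rfloor$ and $N=\lfloor kp/2\rfloor$. Choose $p$ disjoint
\emph{blocks} in $[k]$, each consisting of $2\ell$ consecutive numbers. Fix sets
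$I\subseteq[k]\times[p]$ and $J\subseteq[k]^2$ with $|I|=2N-2$ and $|J|=N$. The
\emph{code} of $(u,v)\in J$ is the concatenation of the $\ell$-bit
representations of $u-1$ and $v-1$. Besides $I$ and $J$, we use three known
relations:
\begin{itemize}
\item $B(b,j)$ holds iff $j$ belongs to the $b$-th block;
\item $F_1(u,j)$ holds iff, for some $s\in[\ell]$, $j$ is the $s$-th element of
  a block and the $s$-th bit of $u-1$ is $1$;
\item $F_2(v,j)$ holds iff, for some $s\in[\ell]$, $j$ is the $(\ell+s)$-th
  element of a block and the $s$-th bit of $v-1$ is $1$.
\end{itemize}
Encode a function $f\colon I\to J$ by a relation $M$, viewed as a Boolean
matrix. For $(i,b)\in I$, row $i$ contains the code of $f(i,b)$ in the columns
of block $b$. All other entries are $0$. Then $f$ is surjective iff
\[
  \forall u\forall v\,\Big(J(u,v)\to\exists i\exists b\,\Big(I(i,b)\land
  \forall j\,\big(B(b,j)\to
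  (M(i,j)\leftrightarrow(F_1(u,j)\lor F_2(v,j)))\big)\Big)\Big).
\]
Let $\varphi$ be the translation of this sentence to colored graphs, which does
not depend on $k$. Each bit of the resulting coloring of $G_k$ depends on at
most one value of $f$. So a query to the coloring can be simulated by $O(1)$
queries to $f$. By Fact~\ref{fact:onto},
$Q(G_k,\varphi)=\Omega(N)=\Omega(k^2/\log k)$. Since $G_k$ has $O(k^2)$
vertices, for every large $n$ we can choose $k=\Omega(\sqrt n)$ so that $G_k$
has at most $n$ vertices. The bound follows.
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} together give the dichotomy.

\begin{cor}
\label{cor:dichotomy}
For a hereditary graph class $\CC$, the following are equivalent:
\begin{enumerate}
\item $\CC$ is monadically dependent;
\item $Q_\CC(\varphi,n)\le n^{1/2+o(1)}$ for every FO sentence $\varphi$;
\item $Q_\CC(\varphi,n)=o(n/\log n)$ for every FO sentence $\varphi$.
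\end{enumerate}
\end{cor}

\section{Conclusions}
\label{sec:conclusion}

On a hereditary graph class, either all first-order properties of colorings
admit an almost quadratic quantum speedup, or one of them admits at most a
logarithmic one. The first case occurs exactly for the monadically dependent
classes.

Several finer questions remain. We do not know whether the factor $n^\eps$ can
be made polylogarithmic, as it is on words, for all monadically dependent
classes. We have not attempted to make the algorithm time-efficient. Finally,
the algorithm chooses its witness systems adaptively. It would be interesting to
know whether the same properties also have De Morgan formulas of size
$n^{1+o(1)}$, which by~\cite{Reichardt11} would imply our upper bound.

\appendix

\section{Omitted Proofs}
\label{sec:omitted}

\subsection{Traces of Balls}

\begin{proof}[Proof of Lemma~\ref{lem:traces}]
Let $\bar z$ be a tuple of $i\le k$ vertices, and let $T$ be its set of entries.
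The part of a vertex in $\PP_T$ is given by its equalities and adjacencies with
$\bar z$. A $T$-definable flip is thus specified by a symmetric set $\Phi$ of
pairs of such patterns, and for each $i$ there are finitely many sets $\Phi$.
For each of them, a formula $\alpha_{i,\Phi}(x,y,\bar z)$ states that $x$ and
$y$ are at distance at most $L$ in the corresponding flip. Hence
$\rho_S(x,y)\le L$ is expressed by
\[
  \bigwedge_{i\le k}\ \forall z_1\dots\forall z_i\,
  \Big(\bigwedge_{l\le i}S(z_l)\to
  \bigwedge_\Phi\alpha_{i,\Phi}(x,y,\bar z)\Big).
\]
This formula depends only on $k$ and $L$.

Let $\Gamma(G,S)$ be the graph on $V$ in which distinct vertices $u,v$ are
adjacent iff $\rho_S(u,v)\le L$. The class of all $\Gamma(G,S)$, with $G\in\CC$
and $S\subseteq V$, is produced from $\CC$ by one transduction. It is therefore
monadically dependent, and Fact~\ref{fact:linear} applies to it. The balls
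$B_S^L(v)$ are the closed neighborhoods of $\Gamma(G,S)$. For $v\notin A$, the
closed and open neighborhoods of $v$ have the same intersection with $A$. The
vertices $v\in A$ contribute at most $|A|$ further intersections.
\end{proof}

\subsection{The Exchange Lemma}

\begin{proof}[Proof of Lemma~\ref{lem:swap}]
Let $\lambda(v)=\min(\dist_H(v,Y),\,2^t+1)$. This value is determined by the
colors of $v$ in $\GG^+$, and it changes by at most $1$ along an edge of $H$. We
prove the following by induction on $s$.
\begin{quote}
Let $\bar b,\bar b'$ be nonempty tuples with
$(\GG^+,\bar b)\equiv_s(\GG^+,\bar b')$, and let $\mu$ be the maximum of
$\lambda$ on $\bar b$. If $\lambda(a)>\mu+2^s$ for every entry $a$ of $\bar a$,
then $(\GG,\bar a,\bar b)\equiv_s(\GG,\bar a,\bar b')$.
\end{quote}
The lemma is the case $s=t$, $\bar a=\bar x$, $\bar b=y$, $\bar b'=y'$ and
$\mu=0$. Note that corresponding entries of $\bar b$ and $\bar b'$ have the same
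value of $\lambda$, so the hypothesis is symmetric in these two tuples.

Let $s=0$. We only need to compare atoms involving an entry $a$ of $\bar a$ and
corresponding entries $b,b'$ of $\bar b,\bar b'$. Since
$\lambda(a)\ge\lambda(b)+2=\lambda(b')+2$, the vertex $a$ differs from $b$ and
$b'$, and is adjacent to neither in $H$. So $a$ is adjacent to $b$ in $G$ iff
their parts were flipped, and likewise for $b'$. As $b$ and $b'$ lie in the same
part, the two atoms agree.

Let $s\ge1$. By symmetry, assume that Spoiler picks a vertex $v$ on the side of
$\bar b$.
\begin{itemize}
\item If $\lambda(v)\le\mu+2^{s-1}$, Duplicator picks $v'$ with
  $(\GG^+,\bar b,v)\equiv_{s-1}(\GG^+,\bar b',v')$. The new maximum $\mu'$ is at
  most $\mu+2^{s-1}$, so $\lambda(a)>\mu'+2^{s-1}$ for every entry $a$ of
  $\bar a$. The induction hypothesis applies to $\bar a$, $\bar bv$ and
  $\bar b'v'$.
\item If $\lambda(v)>\mu+2^{s-1}$, Duplicator picks $v$ itself. The induction
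  hypothesis applies to $\bar av$, $\bar b$ and $\bar b'$.
\end{itemize}
In both cases Duplicator wins the remaining $s-1$ rounds.
\end{proof}

\end{document}
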